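\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem*{headthm}{Main Theorem}

\numberwithin{equation}{section}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Vietoris-Rips complexes of hypercube graphs at all scales]{Homotopy type and homology of Vietoris-Rips complexes of hypercube graphs at all scales}
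\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove a structure theorem, valid at every scale $r$, for the
  Vietoris-Rips complex of the $n$-dimensional hypercube with the
  Hamming distance. Up to homotopy, the complex is a wedge of copies
  of finitely many spaces that do not depend on $n$, with explicit
  multiplicities. It is a suspension, and it becomes a wedge of
  spheres after inverting finitely many primes that depend only on
  $r$. As a representation of the hyperoctahedral group, its homology
  is a sum of representations induced from faces of the cube and of
  cycle spaces of skeleta of the cube. We show that the spectral
  sequence of Galetto, Monta\~no, and Wellner always degenerates at
  the second page, and that the homology groups are all
  multiplicity-free exactly when $r\leqslant 3$ or $n\leqslant r+1$.
\end{abstract}

\keywords{hypercube graph, Vietoris-Rips complex, homotopy type,
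  hyperoctahedral group, representation stability}

\subjclass[2020]{Primary: 05E45, 05E18. Secondary: 55N31, 55P15, 55U10.}

\maketitle

\section{Introduction}

The \emph{Vietoris-Rips complex} $\operatorname{VR}(X;r)$ of a metric
space $X$ has as simplices the finite subsets of diameter at most
$r$. These complexes underlie much of topological data analysis, yet
their topology is rarely understood beyond small scales. A well-studied
test case is the cube $Q_n=\{0,1\}^n$ with the Hamming distance
$d$. We write $X^{n,r}=\operatorname{VR}(Q_n;r)$.

The complex $X^{n,r}$ is a simplex for $r\geqslant n$, the boundary of
a cross-polytope for $r=n-1$, and a graph for $r\leqslant 1$. Adamaszek
and Adams \cite{AA} found its homotopy type for $r=2$ and asked about
larger scales. The case $r=3$ was settled by Shukla \cite{Shu} and Feng
\cite{Fen}. For $4\leqslant r\leqslant n-2$, the literature provides
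connectivity bounds \cite{BG,BEG}, explicit classes \cite{AV,BFW,BEG},
and the top nonvanishing degree when $n=r+2$ \cite{Sel}. The result
closest to ours is the \emph{homology propagation} of Adams and Virk
\cite{AV}. For $p\geqslant 1$, set
\[
  b(n,p)=\sum_{j=p}^{n}2^{j-p}\binom{j-1}{p-1}.
\]
They proved that if $i\geqslant 1$ and $p$ is the least integer for
which $H_i(X^{p,r})$ has positive rank, then the rank of
$H_i(X^{n,r})$ is at least $b(n,p)$ times as large.

Adams and Virk also asked for the action on homology of the
\emph{hyperoctahedral group} $\HH_n$, the isometry group of $Q_n$
\cite[Question 8.7]{AV}. Galetto, Monta\~no, and Wellner \cite{GMW}
computed this action for $r\leqslant 3$ and $r=n-1$. Their main tool is
the spectral sequence obtained by filtering simplices according to the
dimension of the smallest face of the cube containing them. They ended
with a list of problems on which of the patterns they observed survive
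at higher scales.

In this paper we determine the structure of both the homotopy type and
the $\HH_n$-action at every scale. The statement needs two
constructions. For $p\geqslant 1$, let $\Lambda^{p,r}\subseteq X^{p,r}$
consist of the simplices that lie in a facet of $Q_p$ other than
$\{x_p=1\}$, and set
\[
  Y^{p,r}=X^{p,r}/\Lambda^{p,r}.
\]
Next, fix a field $\Bbbk$ of characteristic zero. Homology has
coefficients in $\Bbbk$ unless we say otherwise. As in \cite{GMW}, the
irreducible representations of $\HH_p$ are denoted
$\{\lambda;\mu\}$. In particular, $\{p;0\}$ is trivial, and
$\det_p=\{0;1^p\}$ is the character on which every coordinate flip and
every transposition acts by $-1$. For an irreducible representation
$W$ of $\HH_p$ and $n\geqslant p$, define a representation of $\HH_n$
by
\[
  L_n(W)=
  \begin{cases}
    \Ind^{\HH_n}_{\mathfrak{S}_{n-p}\times\HH_p}(\{n-p\}\otimes W),
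    & W\not\cong\det_p,\\[2pt]
    \bigoplus_{j=0}^{n-p}\{n-p-j;(j+1,1^{p-1})\},
    & W\cong\det_p,\ p\geqslant 1,\\[2pt]
    \{n;0\}, & p=0.
  \end{cases}
\]
We set $L_n(W)=0$ for $n<p$ and extend $L_n$ to direct sums. The
representation in the second line is the space of reduced cellular
$(p-1)$-cycles of $[0,1]^n$.

\begin{headthm}[Theorems \ref{thm:finite}, \ref{thm:wedge},
  \ref{thm:degenerate}, \ref{thm:rep}, \ref{thm:hook},
  \ref{thm:mult}]
  Fix $r\geqslant 2$. There is an integer
  $s\leqslant r\binom{2r+2}{r+1}$ such that the following hold for
  every $n\geqslant 0$.
  \begin{enumerate}[label=(\arabic*)]
  \item Homotopy type. The complex $X^{n,r}$ is homotopy equivalent to
    a suspension, and
    \[
      X^{n,r}\simeq\bigvee_{p=r+1}^{s+1}\ \bigvee_{b(n,p)}Y^{p,r}.
    \]
  \item Spectral sequence. With coefficients in any commutative ring,
    the spectral sequence of \cite{GMW} has $E^1_{p,q}=0$ for $p>s$
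    and degenerates at the second page.
  \item Group action. There are unique representations $U_{i,p}$ of
    $\HH_p$, independent of $n$, with
    \[
      H_i(X^{n,r})\cong\bigoplus_{p=0}^{s+1}L_n(U_{i,p})
    \]
    as representations of $\HH_n$.
  \item Cycles of the cube. There is an integer $\ell$, independent of
    $n$, such that
    $2r-2\sqrt{r\ln 4r}-1\leqslant\ell\leqslant 2r-1$ and
    $H_\ell(X^{n,r})$ contains $L_n(\det_{\ell+1})$.
  \item Multiplicities. The representations $H_i(X^{n,r})$ are
    multiplicity-free for all $i$ if and only if $r\leqslant 3$ or
    $n\leqslant r+1$.
  \end{enumerate}
\end{headthm}

Part (1) shows that the bound of Adams and Virk is the first term of an
exact formula, which already holds for homotopy types. It implies that
$X^{n,r}$ is a wedge of spheres after inverting finitely many primes
that depend only on $r$ (Corollary \ref{cor:spheres}). Part (3) shows
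that the two kinds of summands found in \cite{GMW} are the only kinds
at any scale, and it gives representation stability (Corollary
\ref{cor:stable}). Together, our results settle Problems 8.1, 8.2,
8.3(1), 8.7, and 8.8 of \cite{GMW}. They reduce each scale to finitely
many cubes. We do not identify the spaces $Y^{p,r}$ or the
representations $U_{i,p}$ in general for $r\geqslant 4$, nor do we
find the best value of $s$.

The method is to let a category act in place of the group. Its
morphisms, the \emph{block maps}, are introduced in Section
\ref{sec:block}. They include the projections and the concentration
maps of \cite{AV}, and our use of them builds on that paper. Feng
\cite{FenK} uses a concentration map in a related way for Kneser
graphs. The dichotomy in the definition of $L_n$ is modeled on
Wiltshire-Gordon's classification of the simple representations of the
category of finite sets \cite{WG}, in which exterior powers play the
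exceptional role; see also \cite{Pow}. We do not use that
classification.

Section \ref{sec:finite} shows that large faces contribute nothing, and
Section \ref{sec:homotopy} treats the homotopy type. The spectral
sequence is analyzed in Section \ref{sec:ss} and applied to the group
action in Section \ref{sec:rep}. Section \ref{sec:mult} deals with
multiplicities, and Section \ref{sec:open} lists some open problems.

\section{Block maps}
\label{sec:block}

Throughout, $r\geqslant 2$ is fixed and $[n]=\{1,\dots,n\}$. A
\emph{face} of $Q_n$ is a subset obtained by fixing some
coordinates. We encode it by a word in $\{0,1,*\}^n$ and call the
positions of the stars its \emph{directions}. The smallest face
containing a simplex is its \emph{cubic hull}, and the dimension of
this face is the \emph{cubic dimension} of the simplex \cite{AV,GMW}.

For a face $C$, let $X(C)=\operatorname{VR}(C;r)$. For a set $K$ of
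faces, let $X(K)=\bigcup_{C\in K}X(C)$. We write $\partial X^{n,r}$
for the union of the $X(C)$ over all proper faces, so that
$\partial X^{0,r}$ is empty.

\begin{definition}
  A map $f=(f_1,\dots,f_m)\colon Q_n\to Q_m$ is a \emph{block map} if
  there are pairwise disjoint, possibly empty, sets
  $S_1,\dots,S_m\subseteq[n]$ such that $f_k(x)$ depends only on the
  coordinates $x_i$ with $i\in S_k$.
\end{definition}

Elements of $\HH_n$, inclusions of faces, and coordinate projections
are block maps. So is the map that replaces two coordinates $x_i,x_j$
by their maximum $x_i\vee x_j$. A composition of block maps is a block
map.

\begin{lemma}\label{lem:block}
  Let $f\colon Q_n\to Q_m$ be a block map and let $C$ be a face of
  $Q_n$.
  \begin{enumerate}[label=(\arabic*)]
  \item The image $f(C)$ is a face. Either $f$ restricts to an isometry
    $C\to f(C)$, or $\dim f(C)<\dim C$.
  \item The map $f$ induces a simplicial map $X^{n,r}\to X^{m,r}$ that
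    does not increase cubic dimension.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since the sets $S_k$ are disjoint, $f(C)=\prod_k f_k(C)$, which is a
  face. If $k$ is a direction of $f(C)$, then $S_k$ contains a
  direction of $C$. Hence $\dim f(C)\leqslant\dim C$. In case of
  equality, each such $S_k$ contains exactly one direction of $C$, and
  $f|_C$ is an isometry. This proves (1). Changing one coordinate of
  $x$ changes at most one coordinate of $f(x)$, so $f$ does not
  increase distances. Together with (1), this gives (2).
\end{proof}

\section{Large cubic dimension}
\label{sec:finite}

Let $N$ be the largest length of a sequence of pairs
$(a_1,b_1),(a_2,b_2),\dots$ of points in a cube of any dimension such
that
\begin{equation}\label{eq:skew}
  d(a_j,b_j)>r\ \text{ for all }j,\qquad
  d(a_i,b_j)\leqslant r\ \text{ for all }i<j.
\end{equation}
F\"uredi \cite{Fur} proved that if sets $A_j$ of size $a$ and $B_j$ of
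size $b$ satisfy $|A_j\cap B_j|\leqslant k$ for all $j$ and
$|A_i\cap B_j|>k$ for $i<j$, then there are at most
$\binom{a+b-2k}{a-k}$ pairs. As in \cite{AJS}, encode $x\in Q_m$ by the
set $\{(t,x_t)\mid t\in[m]\}$ and take $k=m-r-1$. This gives
$N\leqslant\binom{2r+2}{r+1}$. A preprint of Gao and Zhao, as reported
in \cite{Sel}, improves the bound to $2^{r+1}$; we do not need
this. Such sequences are used in \cite{Sel} to bound the collapsibility
number of $X^{n,r}$. Here they bound a number of coordinates.

\begin{theorem}\label{thm:finite}
  If $n>r(N-1)$, then the inclusion
  $\partial X^{n,r}\hookrightarrow X^{n,r}$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
  We replace $X^{n,r}$ by a poset in which every chain involves few
  coordinates. Regard $Q_n$ as the face $Q_n\times\{0\}^r$ of
  $\Omega=Q_{n+r}$. For $\sigma\subseteq\Omega$, set
  \[
    \sigma^\perp=\{y\in\Omega\mid d(x,y)\leqslant r\text{ for all }
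    x\in\sigma\},\qquad\cl(\sigma)=\sigma^{\perp\perp}.
  \]
  Then $\cl$ is a closure operator. If $\sigma$ is a simplex, then
  $\sigma\subseteq\sigma^\perp$, so
  $\cl(\sigma)\subseteq\sigma^\perp=\cl(\sigma)^\perp$. Thus
  $\cl(\sigma)$ has diameter at most $r$. Let $\PP$ be the set of
  closures of nonempty simplices of $X^{n,r}$, ordered by
  inclusion. Every $F\in\PP$ satisfies $F=\cl(F\cap Q_n)$.

  For $j\in[n]$ and $\epsilon\in\{0,1\}$, let
  $\pi_{j,\epsilon}\colon\Omega\to\Omega$ set the $j$-th coordinate
  equal to $\epsilon$. We say that $F\in\PP$ \emph{leans to}
  $(j,\epsilon)$ if $\pi_{j,\epsilon}(F)\subseteq F$ and
  $\pi_{j,1-\epsilon}(F)\not\subseteq F$. For a face $C$ of $Q_n$, let
  $\PP_C$ consist of the $F$ that lean to $(j,\epsilon)$ whenever
  $x_j=\epsilon$ holds on all of $C$. By definition,
  $\PP_C\cap\PP_{C'}$ equals $\PP_{C\cap C'}$ if $C$ meets $C'$, and is
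  empty otherwise.

  We claim that $F=\cl(\sigma)$ lies in $\PP_C$ for every nonempty
  simplex $\sigma\subseteq C$. Suppose $x_j=\epsilon$ on $C$, and write
  $\pi=\pi_{j,\epsilon}$. Applying $\pi$ does not increase the distance
  to any point of $\sigma$, so
  $\pi(\sigma^\perp)\subseteq\sigma^\perp$. For $x\in F$ and
  $y\in\sigma^\perp$, we therefore have
  \[
    d(\pi x,y)\leqslant\max\{d(x,y),d(x,\pi y)\}\leqslant r.
  \]
  Hence $\pi(F)\subseteq F$. If also
  $\pi_{j,1-\epsilon}(F)\subseteq F$, then $F$ is stable under flipping
  $x_j$. For each $t\in[r]$, the isometry of $\Omega$ that replaces
  $(x_j,x_{n+t})$ by $(x_{n+t}+\epsilon,x_j+\epsilon)$ modulo $2$ fixes
  $\sigma$ pointwise, so it preserves $F$. Then $F$ is stable under
  flipping each of $r+1$ coordinates, which is impossible for a set of
  diameter at most $r$. This proves the claim.

  Thus $\cl$ maps the poset of nonempty simplices of $X(C)$ to
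  $\PP_C$. If $F\in\PP_C$, then $F\cap C$ is nonempty, as one sees by
  applying the appropriate maps $\pi_{j,\epsilon}$ to a point of
  $F\cap Q_n$. The preimage of $\{F'\in\PP_C\mid F'\subseteq F\}$ has
  the largest element $F\cap C$, so it is contractible. By Quillen's
  fiber lemma \cite[Theorem 10.5]{Bjo}, $\cl$ induces a homotopy
  equivalence from $X(C)$ to the order complex $|\PP_C|$. These
  equivalences are restrictions of the one for $C=Q_n$ and are
  compatible with intersections. They therefore glue to a homotopy
  equivalence
  \[
    \partial X^{n,r}\longrightarrow\bigcup_{C\neq Q_n}|\PP_C|.
  \]

  It remains to show that this union is all of $|\PP|$. Let
  $F_1\subsetneq\dots\subsetneq F_k$ be a chain in $\PP$. Choose
  $a_1\in F_1\cap Q_n$. Then, for $i=1,\dots,k$ in turn, keep choosing
  points $a_j\in F_i\cap Q_n$ outside $\cl\{a_1,\dots,a_{j-1}\}$ until
  the closure of the chosen points is $F_i$. Each $a_j$ with $j>1$ has
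  a partner $b_j\in\Omega$ as in \eqref{eq:skew}, by the definition of
  $\cl$. So does $a_1$, since $\Omega$ has dimension greater than
  $r$. Hence at most $N$ points are chosen. They all lie within
  distance $r$ of $a_1$, so their cubic hull $C$ has dimension at most
  $r(N-1)<n$. Each $F_i$ is the closure of some of these points, so the
  whole chain lies in $\PP_C$.
\end{proof}

From now on, $s=s(r)$ denotes the largest $p$ such that
$H_\bullet(X^{p,r},\partial X^{p,r};\ZZ)\neq 0$. By Theorem
\ref{thm:finite}, $s\leqslant r(N-1)$.

\section{Homotopy type}
\label{sec:homotopy}

\subsection{The complex is a suspension}

\begin{proposition}\label{pro:susp}
  For every $n\geqslant 0$, the complex $X^{n,r}$ is homotopy
  equivalent to the suspension of a connected complex. In particular,
  it is simply connected.
\end{proposition}

\begin{proof}
  We use induction on $n$, the case $n=0$ being clear. Write
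  $X=X^{n,r}$ and $X'=X^{n-1,r}$, and let
  $\iota_0,\iota_1\colon X'\to X$ be the inclusions given by $x_n=0$
  and $x_n=1$. Extend $x_n$ linearly to a function $X\to[0,1]$, and let
  $M$ be the preimage of $1/2$. Then $X$ is the double mapping cylinder
  of two maps $\phi_0,\phi_1\colon M\to X'$, and
  $\iota_0\phi_0\simeq\iota_1\phi_1$. Composing with the projection
  that forgets $x_n$ gives $\phi_0\simeq\phi_1$.

  For $j<n$, consider the block map
  \[
    f_j(x)=(x_1,\dots,x_{j-1},\,x_j(1-x_n),\,x_{j+1},\dots,x_{n-1}).
  \]
  The composite $f_j\iota_0$ is the identity, while $f_j\iota_1$ is the
  map $\pi_j$ that sets $x_j$ equal to $0$. Composing the homotopy
  $\iota_0\phi_0\simeq\iota_1\phi_1$ with $f_j$ yields
  $\phi_0\simeq\pi_j\phi_1\simeq\pi_j\phi_0$. Since this holds for
  every $j$, we get $\phi_0\simeq\pi_1\cdots\pi_{n-1}\phi_0$, which is
  a constant map. Hence $\phi_0$ and $\phi_1$ are null-homotopic, and
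  \[
    X\simeq X'\vee X'\vee\Sigma M.
  \]

  It remains to check that $M$ is connected. The space $M$ is a union
  of products of simplices. Its vertices are the pairs $(x,y)$ in
  $Q_{n-1}$ with $d(x,y)\leqslant r-1$. Such a vertex is equal or
  adjacent to both $(x,x)$ and $(y,y)$. Since $r\geqslant 2$, it
  follows that $(x,x)$ is connected to $(y,y)$ whenever
  $d(x,y)=1$. Thus $M$ is connected.
\end{proof}

\subsection{Splitting the homology}

We call a face $C$ of $Q_n$ \emph{leading} if the last nonzero symbol
of its word is a star. Let $j(C)$ be the position of this star, and let
$C^+$ be the facet of $C$ obtained by changing it to $1$. Counting by
the value of $j(C)$ shows that there are $b(n,p)$ leading faces of
dimension $p$. The pairs $\{C,C^+\}$ partition the set of faces other
than the vertex $0^n$.

Let $C$ be a leading face with directions $i_1<\dots<i_p$. The
indicator function $1_{C^+}$ does not depend on the coordinates
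$i_1,\dots,i_{p-1}$. Therefore
\[
  g_C\colon Q_n\to Q_p,\qquad
  g_C(x)=\bigl(x_{i_1},\dots,x_{i_{p-1}},1_{C^+}(x)\bigr)
\]
is a block map. It sends $C$ isometrically onto $Q_p$, and $C^+$ onto
$\{x_p=1\}$. Let $\bar g_C\colon X^{n,r}\to Y^{p,r}$ be the induced
map.

\begin{proposition}\label{pro:split}
  The maps $\bar g_C$ induce an isomorphism
  \[
    \widetilde H_\bullet(X^{n,r};\ZZ)\longrightarrow
    \bigoplus_{C\text{ leading}}\widetilde H_\bullet(Y^{\dim C,r};\ZZ).
  \]
\end{proposition}

\begin{proof}
  List the leading faces as $C_1,C_2,\dots$ by increasing dimension
  and, within each dimension, by increasing $j(C)$. Let
  $K_t=\{0^n\}\cup\{C_u,C_u^+\mid u\leqslant t\}$. Fix $t\geqslant 1$,
  and write $C=C_t$ and $p=\dim C$.

  The facets of $C$ other than $C^+$ belong to $K_{t-1}$. Indeed,
  fixing a direction other than $j(C)$ gives a leading face of
  dimension $p-1$. Changing the last star to $0$ gives either $0^n$, or
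  a leading face of dimension $p-1$, or a face $E^+$ where $E$ is
  leading, $\dim E=p$, and $j(E)<j(C)$. Every face of $C$ other than
  $C$ and $C^+$ lies in one of these facets. By induction, each $K_t$
  is closed under passing to subfaces.

  Next, $g_C$ maps $X(K_{t-1})$ into $\Lambda^{p,r}$. To see this, let
  $E$ be a face whose image lies in no facet of $Q_p$ other than
  $\{x_p=1\}$. Then $i_1,\dots,i_{p-1}$ are directions of $E$, and $E$
  meets $C^+$. Hence $E\supseteq C^+$. Since $C^+\notin K_{t-1}$, we
  get $E\notin K_{t-1}$.

  The simplices of $X(K_t)$ outside $X(K_{t-1})$ are those with cubic
  hull $C$ or $C^+$. So $\bar g_C$ induces a homeomorphism
  $X(K_t)/X(K_{t-1})\to Y^{p,r}$. Assume inductively that the maps
  $\bar g_{C_u}$ with $u<t$ identify
  $\widetilde H_\bullet(X(K_{t-1});\ZZ)$ with the corresponding direct
  sum; this is trivially true for $t=1$. These maps are defined on all
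  of $X^{n,r}$, so the inclusion $X(K_{t-1})\to X(K_t)$ is split
  injective on homology. The long exact sequence of the pair breaks
  into short exact sequences
  \[
    0\to\widetilde H_i(X(K_{t-1});\ZZ)\to\widetilde H_i(X(K_t);\ZZ)
    \xrightarrow{(\bar g_C)_*}\widetilde H_i(Y^{p,r};\ZZ)\to 0,
  \]
  split by the maps $\bar g_{C_u}$ with $u<t$. This completes the
  induction.
\end{proof}

\subsection{The wedge decomposition}

\begin{theorem}\label{thm:wedge}
  For every $n\geqslant 0$, there is a homotopy equivalence
  \[
    X^{n,r}\simeq\bigvee_{p=r+1}^{s+1}\ \bigvee_{b(n,p)}Y^{p,r}.
  \]
\end{theorem}

\begin{proof}
  By Proposition \ref{pro:susp}, there is a pinch map from $X^{n,r}$ to
  a wedge of copies of itself, one for each leading face, whose
  composites with the projections are homotopic to the identity. Follow
  it by the wedge of the maps $\bar g_C$. By Proposition
  \ref{pro:split}, the resulting map
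  $X^{n,r}\to\bigvee_C Y^{\dim C,r}$ is an isomorphism on integral
  homology. The source is simply connected. So is each $Y^{p,r}$, being
  the quotient of a simply connected complex by a connected
  subcomplex. By Whitehead's theorem, the map is a homotopy
  equivalence.

  If $p\leqslant r$, then $Y^{p,r}$ is a wedge summand of the simplex
  $X^{p,r}$, hence contractible. If $p>s+1$, then the pairs
  $(X^{p,r},\partial X^{p,r})$ and $(\partial X^{p,r},\Lambda^{p,r})$
  have no homology, because the second has the same chain complex as
  $(X^{p-1,r},\partial X^{p-1,r})$. So $Y^{p,r}$ is again contractible.
\end{proof}

\begin{corollary}\label{cor:spheres}
  \leavevmode
  \begin{enumerate}[label=(\arabic*)]
  \item There is an integer $m\geqslant 1$, depending only on $r$, such
    that every $X^{n,r}$ receives a map from a wedge of spheres that is
    an isomorphism on homology with coefficients in $\ZZ[1/m]$.
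  \item If $X^{s+1,r}$ is homotopy equivalent to a wedge of spheres,
    then so is $X^{n,r}$ for every $n$.
  \item Over any field, the $i$-th Betti number of $X^{n,r}$ equals
    $2^nP(n)+c$ for all $n\geqslant 0$, where the polynomial $P$ and
    the integer $c$ do not depend on $n$, and $\deg P\leqslant s$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Each $Y^{p,r}$ with $p\leqslant s+1$ is a homotopy retract of
  $X^{s+1,r}$. The rational Hurewicz map of a simply connected
  suspension is surjective \cite[Theorem 24.5]{FHT}, and this property
  passes to retracts. So each $Y^{p,r}$ receives a rational homology
  equivalence from a finite wedge of spheres. The finitely many mapping
  cones have finite reduced homology, and we let $m$ be the product of
  the orders of these groups. This proves (1). Under the hypothesis of
  (2), each $Y^{p,r}$ has free homology and surjective Hurewicz map, so
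  it is a wedge of spheres by Whitehead's theorem.

  Counting faces by means of the pairs $\{C,C^+\}$ gives
  $b(n,1)=2^n-1$ and $b(n,p)+b(n,p+1)=2^{n-p}\binom np$. Therefore
  \[
    b(n,p)=(-1)^p\Bigl(1-\sum_{j<p}(-1)^j2^{n-j}\binom nj\Bigr),
  \]
  and (3) follows.
\end{proof}

\subsection{Dimension check}

The known results at scales two and three correspond to
\[
  Y^{3,2}\simeq S^3,\qquad Y^{4,2}\simeq S^3\vee S^3,\qquad
  Y^{4,3}\simeq S^7,\qquad Y^{5,3}\simeq S^4\vee S^7,
\]
with all other summands contractible. For example, Theorem
\ref{thm:wedge} gives $b(5,3)+2b(5,4)=31+18=49$ spheres in
$X^{5,2}$. In $X^{6,3}$ it gives $b(6,4)+b(6,5)=49+11=60$ spheres of
dimension seven and $11$ spheres of dimension four. These numbers agree
with \cite{AA,Fen}.

\section{The spectral sequence}
\label{sec:ss}

In this section, homology has coefficients in an arbitrary commutative
ring $R$. Following \cite[Section 4]{GMW}, we filter $X^{n,r}$ by cubic
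dimension and consider the associated spectral sequence
$E^k_{p,q}\Rightarrow H_{p+q}(X^{n,r})$.

\subsection{Cube modules}

A \emph{cube module} is a functor from the category of the cubes $Q_n$
and block maps to abelian groups. By Lemma \ref{lem:block}, as $n$
varies each $E^k_{p,q}$ is a cube module and each differential is a
natural transformation.

Let $W$ be an $\HH_p$-module. For a face $C$ of dimension $p$, let
$W_C$ be the group generated by symbols $\iota_*w$, where $w\in W$ and
$\iota\colon Q_p\to C$ is an isometry. These symbols are additive in
$w$ and satisfy $(\iota g)_*w=\iota_*(gw)$ for $g\in\HH_p$. Thus $W_C$
is a copy of $W$. Define a cube module by
\[
  \II(W)(Q_n)=\bigoplus_{\dim C=p}W_C,
\]
where a block map $f$ sends $\iota_*w$ to $(f\iota)_*w$ if $f$ is
injective on $C$, and to zero otherwise. The construction $\II$ is
exact. We have $\II(W)(Q_n)=0$ for $n<p$. For $n\geqslant p$, the
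$\HH_n$-module $\II(W)(Q_n)$ is induced from
$\mathfrak{S}_{n-p}\times\HH_p$, with $\mathfrak{S}_{n-p}$ acting
trivially on $W$.

Sorting simplices by their cubic hull and applying Lemma
\ref{lem:block}(1), we obtain an isomorphism of cube modules
\begin{equation}\label{eq:E1}
  E^1_{p,q}\cong\II(W_{p,q}),\qquad
  W_{p,q}=H_{p+q}(X^{p,r},\partial X^{p,r}).
\end{equation}
For a single $n$, this is \cite[Proposition 4.4]{GMW}. In particular,
$E^1_{p,q}=0$ for $p>s$.

A second example is the integral cellular chain complex
$(\FF_\bullet,\partial)$ of $[0,1]^n$. Replacing each component of a
block map by its multilinear extension gives a cellular map. Hence
$\FF_\bullet$ is a complex of cube modules, and $\FF_p=\II(\ZZ)$ with
$\HH_p$ acting on $\ZZ$ by $\det_p$. Let $[Q_p]\in\FF_p(Q_p)$ be the top
cell. Set $\BB_p=\im(\partial\colon\FF_p\to\FF_{p-1})$ for
$p\geqslant 1$, and let $\BB_0$ be the constant functor $\ZZ$. Since the
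cube is contractible, there are exact sequences
\begin{equation}\label{eq:FB}
  0\longrightarrow\BB_{p+1}\longrightarrow\FF_p\longrightarrow\BB_p
  \longrightarrow 0\qquad(p\geqslant 0).
\end{equation}
Their terms are free abelian, so they remain exact after tensoring over
$\ZZ$ with any abelian group.

For an $\HH_p$-module $W$, let
$W^{\det}=\{w\in W\mid gw=\det_p(g)w\text{ for all }g\in\HH_p\}$. If $J$
is a subgroup of $W^{\det}$, we identify $\II(J)\subseteq\II(W)$ with
$J\otimes\FF_p$ by $\iota_*w\mapsto w\otimes\iota_*[Q_p]$. The next
lemma says that the boundary of a cube is essentially the only element
that block maps cannot detect.

\begin{lemma}\label{lem:key}
  Let $W$ be an $\HH_p$-module and let $n>p$. Suppose that
  $v\in\II(W)(Q_n)$ is sent to zero by every block map
  $Q_n\to Q_{n-1}$.
  \begin{enumerate}[label=(\arabic*)]
  \item If $n\geqslant p+2$, then $v=0$.
  \item If $n=p+1$, then $v=w\otimes\partial[Q_{p+1}]$ for a unique
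    $w\in W^{\det}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $C(T,a)$ be the face with set of directions $T$ and fixed
  coordinates $a\in\{0,1\}^{[n]\setminus T}$. For $|T|=p$, we identify
  $W_{C(T,a)}$ with $W_{C(T,0)}$ by translating the fixed coordinates,
  and we write $v_{T,a}$ for the component of $v$. Set $v_T=v_{T,0}$.

  Apply the projection that forgets a coordinate $j\notin T$. It
  identifies $C(T,a)$ with the face obtained by flipping $a_j$, and no
  other $p$-face has the same image. So these two components of $v$ add
  up to zero, and
  \begin{equation}\label{eq:parity}
    v_{T,a}=(-1)^{|a|}v_T,
  \end{equation}
  where $|a|$ is the number of ones in $a$.

  Suppose $n\geqslant p+2$, and choose distinct $j,k\notin T$. Apply
  the map that forgets $x_j$ and replaces $x_k$ by $x_j\vee x_k$. No
  other $p$-face has the same image as $C(T,0)$, so $v_T=0$. This
  proves (1).

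  Now let $n=p+1$, and write $v_j=v_{[n]\setminus\{j\}}$ for the
  component on the facet $\{x_j=0\}$. For $i\neq j$, apply the map that
  forgets $x_j$ and replaces $x_i$ by $x_i\vee x_j$. We identify its
  target with $\{x_j=0\}$. The map is injective on exactly two facets:
  on $\{x_j=0\}$ it is the identity, and on $\{x_i=0\}$ it is the
  transposition $(i\,j)$. Therefore
  \begin{equation}\label{eq:swap}
    (i\,j)\,v_i=-v_j.
  \end{equation}
  Next use $(1-x_i)\vee x_j$ in place of $x_i\vee x_j$. On $\{x_j=0\}$
  this map is the flip $t_i$ of the $i$-th coordinate. The only other
  facet on which it is injective is $\{x_i=1\}$, where it is a
  translation followed by $(i\,j)$. By \eqref{eq:parity} we get
  $t_iv_j-(i\,j)v_i=0$, so $t_iv_j=-v_j$. Finally, if $i,k,j$ are
  distinct, three applications of \eqref{eq:swap} give
  \[
    (i\,k)\,v_j=(k\,j)(i\,k)(i\,j)\,v_j=-v_j.
  \]
  Flips and transpositions generate $\HH_p$, so $v_n\in W^{\det}$.

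  By \eqref{eq:parity} and \eqref{eq:swap}, an element satisfying the
  hypothesis of the lemma is determined by its component $v_n$. For
  $w\in W^{\det}$, the element $w\otimes\partial[Q_{p+1}]$ satisfies the
  hypothesis, because $\partial$ is natural and $\FF_{p+1}(Q_p)=0$. Its
  component on $\{x_n=0\}$ is $\pm w$. This proves (2).
\end{proof}

\subsection{First page}

\begin{proposition}\label{pro:d1}
  For $p\geqslant 1$, there is a linear map
  $\delta_{p,q}\colon W_{p,q}\to W_{p-1,q}^{\det}$ such that
  \[
    d^1(\iota_*w)=\delta_{p,q}(w)\otimes\partial(\iota_*[Q_p])
  \]
  for every $w\in W_{p,q}$ and every isometry $\iota$ from $Q_p$ onto a
  face of $Q_n$. Moreover,
  $\delta_{p,q}(gw)=\det_p(g)\,\delta_{p,q}(w)$ for $g\in\HH_p$.
\end{proposition}

\begin{proof}
  Regard $w$ as an element of $E^1_{p,q}(Q_p)$. Since
  $E^1_{p,q}(Q_{p-1})=0$ and $d^1$ is natural, every block map
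  $Q_p\to Q_{p-1}$ sends $d^1w$ to zero. By Lemma \ref{lem:key}(2),
  $d^1w=\delta_{p,q}(w)\otimes\partial[Q_p]$ for a unique
  $\delta_{p,q}(w)\in W_{p-1,q}^{\det}$. The two assertions follow from
  naturality with respect to $\iota$ and $g$.
\end{proof}

\subsection{Second page}

\begin{theorem}\label{thm:degenerate}
  For every $n$ and every coefficient ring, $d^k=0$ for all
  $k\geqslant 2$.
\end{theorem}

\begin{proof}
  Call a cube module $M$ \emph{$a$-detected} if, for every $n>a$, every
  nonzero element of $M(Q_n)$ has nonzero image under some block map
  $Q_n\to Q_{n-1}$. This property passes to submodules and to
  extensions. If $M$ is $a$-detected and $M'(Q_n)=0$ for all
  $n\leqslant a$, then every natural transformation $M'\to M$ is zero,
  by induction on $n$. By Lemma \ref{lem:key}(1), $\II(W)$ is
  $(p+1)$-detected for every $\HH_p$-module $W$.

  We claim that $E^2_{p,q}$ is $(p+1)$-detected. Let
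  $J=\im\delta_{p+1,q}$. By Proposition \ref{pro:d1}, the image of
  $d^1$ in $E^1_{p,q}$ is $J\otimes\BB_{p+1}$. So $E^2_{p,q}$ is a
  submodule of $M=\II(W_{p,q})/(J\otimes\BB_{p+1})$. By \eqref{eq:FB},
  there is an exact sequence
  \[
    0\longrightarrow J\otimes\BB_p\longrightarrow M\longrightarrow
    \II(W_{p,q}/J)\longrightarrow 0.
  \]
  The right term is $(p+1)$-detected. The left term is $p$-detected: it
  is constant if $p=0$, and it is a submodule of $J\otimes\FF_{p-1}$ if
  $p\geqslant 1$. This proves the claim.

  Let $k\geqslant 2$, and assume inductively that $E^k=E^2$. The source
  of $d^k\colon E^k_{p,q}\to E^k_{p-k,q+k-1}$ vanishes on $Q_n$ for
  $n\leqslant p-1$. Its target is $(p-k+1)$-detected, and
  $p-k+1\leqslant p-1$. Hence $d^k=0$.
\end{proof}

\section{Homology as a representation}
\label{sec:rep}

\subsection{Decomposition}

We return to coefficients in $\Bbbk$. Write
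$W_{p,q}=V_{p,q}\oplus D_{p,q}$, where $D_{p,q}=W_{p,q}^{\det}$ and
$V_{p,q}$ is the sum of the other isotypic components. By Proposition
\ref{pro:d1}, $\delta_{p,q}$ vanishes on $V_{p,q}$. From now on we
regard it as a map of vector spaces $D_{p,q}\to D_{p-1,q}$, with
$D_{-1,q}=0$. Define a representation of $\HH_p$ by
\begin{equation}\label{eq:U}
  U_{i,p}=V_{p,i-p}\oplus
  \bigl((\ker\delta_{p,i-p}\oplus\coker\delta_{p,i-p+1})
  \otimes{\textstyle\det_p}\bigr).
\end{equation}
It is zero for $p>s+1$.

\begin{theorem}\label{thm:rep}
  For all $i$ and $n$, there is an isomorphism
  \[
    H_i(X^{n,r})\cong\bigoplus_{p=0}^{s+1}L_n(U_{i,p})
  \]
  of representations of $\HH_n$. This property determines the
  $U_{i,p}$ up to isomorphism, and it suffices to know it for
  $n\leqslant s+1$.
\end{theorem}

\begin{proof}
  We have $\Bbbk\otimes\BB_p(Q_n)\cong L_n(\det_p)$ by \cite[Proposition
  4.6]{GMW} and its proof. By Maschke's theorem, the sequence
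  \eqref{eq:FB} evaluated at $Q_n$ splits equivariantly over
  $\Bbbk$. Proposition \ref{pro:d1} then shows that row $q$ of the
  first page is a direct sum of two kinds of complexes. The first kind
  consists of the terms $L_n(V_{p,q})$, placed in column $p$ with zero
  differential. The second kind consists of the two-term complexes
  \[
    D_{p-1,q}\otimes L_n({\textstyle\det_p})
    \xleftarrow{\ \delta_{p,q}\otimes 1\ }
    D_{p,q}\otimes L_n({\textstyle\det_p})
  \]
  in columns $p-1$ and $p$. Taking homology, we find
  \[
    E^2_{p,q}\cong L_n(V_{p,q})\oplus
    \bigl(\ker\delta_{p,q}\otimes L_n({\textstyle\det_p})\bigr)\oplus
    \bigl(\coker\delta_{p+1,q}\otimes L_n({\textstyle\det_{p+1}})\bigr).
  \]
  By Theorem \ref{thm:degenerate} and Maschke's theorem, $H_i(X^{n,r})$
  is the sum of these terms over $p+q=i$. This gives the formula.

  For a representation $U$ of $\HH_p$, we have $L_p(U)\cong U$ and
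  $L_n(U)=0$ for $n<p$. So $U_{i,p}$ is determined by $H_i(X^{p,r})$
  and the $U_{i,p'}$ with $p'<p$.
\end{proof}

The results of \cite{GMW} at scales two and three say that, apart from
the trivial representation $U_{0,0}$, the nonzero $U_{i,p}$ are
\[
  U_{3,3}=\{1^3;0\},\ \ U_{3,4}=\{0;1^4\}\quad(r=2),\qquad
  U_{7,4}=\{4;0\},\ \ U_{4,5}=\{0;1^5\}\quad(r=3).
\]
At any scale, $U_{i,p}=0$ for $1\leqslant p\leqslant r$, because
$X^{p,r}$ is then a simplex. By \eqref{eq:U}, in this range $V_{p,q}=0$
and $\delta_{p,q}$ is bijective. So for $p\leqslant r$ we get
$E^1_{p,0}\cong\Bbbk\otimes\FF_p$ and $E^1_{p,q}=0$ for $q\neq 0$, as
predicted in \cite[Problem 8.2]{GMW}.

\subsection{Stability}

Let $W=\{\alpha;\beta\}$ be irreducible and different from $\det_p$. By
\cite[Lemma III.6, Theorem III.2]{GK} and the Pieri rule,
\begin{equation}\label{eq:pieri}
  L_n(\{\alpha;\beta\})\cong\bigoplus\{\alpha';\beta'\},
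\end{equation}
where the sum runs over the bipartitions of $n$ such that
$\alpha'/\alpha$ and $\beta'/\beta$ are horizontal strips. Thus Theorem
\ref{thm:rep} gives the decomposition into irreducibles for all $n$ in
terms of the $U_{i,p}$.

\begin{corollary}\label{cor:stable}
  Fix $i$ and partitions $\lambda,\mu$. For $a\geqslant\lambda_1$ and
  $b\geqslant\mu_1$, let $m(a,b)$ be the multiplicity of
  $\{(a,\lambda);(b,\mu)\}$ in $H_i(X^{n,r})$, where
  $n=a+b+|\lambda|+|\mu|$. Then $m(a,b)=0$ unless
  $|\lambda|+|\mu|\leqslant s$. Moreover, $m(a,b)$ is independent of $a$
  for $a\geqslant s$, and independent of $b$ for $b\geqslant s$.
\end{corollary}

\begin{proof}
  It suffices to treat each irreducible summand of each $U_{i,p}$. A
  summand $\{\alpha;\beta\}\neq\det_p$ has $|\alpha|+|\beta|\leqslant s$.
  By \eqref{eq:pieri}, it contributes one to $m(a,b)$ if
  \[
    a\geqslant\alpha_1\geqslant\lambda_1\geqslant\alpha_2\geqslant\cdots
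    \quad\text{and}\quad
    b\geqslant\beta_1\geqslant\mu_1\geqslant\beta_2\geqslant\cdots,
  \]
  and it contributes zero otherwise. A summand $\det_p$ with
  $1\leqslant p\leqslant s+1$ contributes exactly when $\lambda$ is
  empty, $\mu=(1^{p-1})$, and $b\geqslant 1$. The summand with $p=0$
  contributes only when $b=0$. Since $X^{r+1,r}$ is not acyclic, we
  have $s\geqslant 1$, and the assertions follow.
\end{proof}

Problem 8.7 of \cite{GMW} asks whether the homology forms a finitely
generated $\mathrm{FI}_{BC}$-module in the sense of \cite{Wil}. The
dimensions of such a module grow at most polynomially. If $i>0$ and
$H_i(X^{n,r})\neq 0$ for some $n$, then Theorem \ref{thm:wedge} gives a
$p$ with $\dim H_i(X^{n,r})\geqslant b(n,p)\geqslant 2^{n-p}$ for all
$n\geqslant p$. So the answer is negative. Corollary \ref{cor:stable},
in which two rows grow independently, is the form of stability that
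does hold.

\subsection{Cycles of the cube}

The inclusion $Q_n\subset[0,1]^n$ extends linearly to a map
$X^{n,r}\to[0,1]^n$. For $n=p$, it induces a degree map
\[
  \deg_p\colon W_{p,0}=H_p(X^{p,r},\partial X^{p,r})\longrightarrow
  H_p\bigl([0,1]^p,\partial[0,1]^p\bigr)=\Bbbk.
\]
Let $\ell=\ell(r)$ be the largest $p$ with $\deg_p\neq 0$. The
computations of \cite{GMW} give $\ell(2)=3$ and $\ell(3)=4$. The
estimates below are close in spirit to the coindex bounds of
\cite{FHV}. Hadamard matrices were first used to find homology in
$X^{n,r}$ in \cite{BFW}.

\begin{theorem}\label{thm:hook}
  For every $n$, the representation $H_\ell(X^{n,r})$ contains
  \[
    L_n({\textstyle\det_{\ell+1}})=
    \bigoplus_{j=1}^{n-\ell}\{n-\ell-j;(j,1^\ell)\}.
  \]
  We have $\max\{r,\,2r-2\sqrt{r\ln 4r}-1\}\leqslant\ell\leqslant 2r-1$.
  If $\ell=2r-1$, then there is a Hadamard matrix of order $2r$.
\end{theorem}

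\begin{proof}
  The linear extension commutes with isometries and with inclusions of
  faces, and it sends simplices of cubic dimension $p$ into the
  $p$-skeleton of $[0,1]^n$. It therefore induces a chain map
  $E^1_{\bullet,0}\to\Bbbk\otimes\FF_\bullet$, given by
  $\iota_*w\mapsto\deg_p(w)\,\iota_*[Q_p]$. By equivariance, $\deg_p$
  vanishes on $V_{p,0}$. By Proposition \ref{pro:d1},
  \begin{equation}\label{eq:deg}
    \deg_p=\deg_{p-1}\circ\,\delta_{p,0}.
  \end{equation}
  Since $\deg_\ell\neq 0$ and $\deg_{\ell+1}=0$, the map
  $\delta_{\ell+1,0}$ is not surjective. By \eqref{eq:U},
  $U_{\ell,\ell+1}$ contains $\det_{\ell+1}$. This proves the first
  assertion.

  For the upper bound, suppose $\deg_p\neq 0$ with $p\geqslant 1$. Then
  the center of $[0,1]^p$ lies in the convex hull of a simplex of
  $X^{p,r}$. Rescale the cube to $[-1,1]^p$. By Carath\'eodory's
  theorem, there are at most $p+1$ vectors $v_j\in\{\pm1\}^p$ with
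  pairwise inner products at least $p-2r$, and weights $c_j>0$ with
  $\sum c_j=1$ and $\sum c_jv_j=0$. Then
  \[
    0=\Bigl\|\sum c_jv_j\Bigr\|^2\geqslant p-2r+2r\sum c_j^2
    \geqslant p-2r+\frac{2r}{p+1}.
  \]
  So $p\leqslant 2r-1$. If $p=2r-1$, equality holds throughout, and
  there are $2r$ vectors with pairwise inner products $-1$. Appending a
  coordinate $1$ to each gives a Hadamard matrix.

  For the lower bound, we use the theorem of Bendersky and Grbi\'c
  \cite{BG} that $X^{p,r}$ is $(k-1)$-connected whenever
  $k\sum_{j>r}\binom pj<2^{p-1}$; see also \cite[Section 2]{BEG}. Let
  $t=2\sqrt{r\ln 4r}$. If $r<p\leqslant 2r-t$, then Hoeffding's
  inequality gives
  \[
    2^{-p}\sum_{j>r}\binom pj\leqslant e^{-t^2/(2p)}\leqslant\frac1{4r}
    <\frac1{2p}.
  \]
  Hence $\widetilde H_{p-1}(X^{p,r})=0$ for
  $1\leqslant p\leqslant\max\{r,2r-t\}$. For these $p$, Theorem
  \ref{thm:rep} gives $U_{p-1,p}=0$, so $\delta_{p,0}$ is surjective.
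  Since $\deg_0\neq 0$, it follows from \eqref{eq:deg} that
  $\deg_p\neq 0$ throughout this range.
\end{proof}

\section{Multiplicities}
\label{sec:mult}

We now show that the cases computed in \cite{GMW} are the only ones in
which all homology groups are multiplicity-free. We produce classes
from cross-polytopes and detect them by maximal simplices, as in
\cite[Section 4]{AV}.

Let $p=r+2$ and regard $Q_p$ as the vector space $\mathbb{F}_2^p$, with
standard basis $e_1,\dots,e_p$. Put $g_0=(1,\dots,1)$ and
$g_j=g_0+e_j$. Two points are at distance greater than $r$ exactly when
their difference is one of $g_0,\dots,g_p$. If a linear subspace $A$
contains exactly one of these vectors, say $g$, then
$\operatorname{VR}(A;r)$ is the boundary of a cross-polytope whose axes
are the pairs $\{x,x+g\}$. It is a sphere of dimension $|A|/2-1$.

\begin{lemma}\label{lem:perm}
  Let $A$ be such a subspace, with $\dim A\geqslant 4$, and let
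  $i=|A|/2-1$. Suppose that some $i$-simplex $\sigma\subseteq A$ is
  maximal in $X^{p,r}$, has cubic dimension $p$, and lies in no other
  member of the $\HH_p$-orbit of $A$. Then $W_{p,i-p}$ contains the
  permutation representation of $\HH_p$ on this orbit.
\end{lemma}

\begin{proof}
  An automorphism of a cross-polytope acts on the fundamental class of
  its boundary by the product of two signs: that of the permutation of
  the vertices and that of the permutation of the axes. Indeed, this
  holds for the reversal of one axis and for the exchange of two
  axes. The stabilizer of $A$ acts on the vertex set $A$ and on the set
  of axes $A/\langle g\rangle$ by affine maps. Affine bijections of
  $\mathbb{F}_2^k$ are even permutations for $k\geqslant 3$, since they
  are generated by translations and transvections, which are products
  of $2^{k-1}$ and $2^{k-2}$ transpositions. So the stabilizer fixes
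  the fundamental cycle $z_A$.

  Consequently, $\HH_p$ permutes the cycles $z_{\gamma A}=\gamma z_A$
  for $\gamma\in\HH_p$. The cochain dual to $\gamma\sigma$ is a cocycle
  of the pair $(X^{p,r},\partial X^{p,r})$. It takes the value $\pm1$
  on $z_{\gamma A}$ and vanishes on the other cycles in the orbit. So
  these cycles are linearly independent in
  $H_i(X^{p,r},\partial X^{p,r})$.
\end{proof}

\begin{theorem}\label{thm:mult}
  The representations $H_i(X^{n,r})$ are multiplicity-free for all $i$
  if and only if $r\leqslant 3$ or $n\leqslant r+1$. More precisely,
  for $n\geqslant r+2$:
  \begin{enumerate}[label=(\arabic*)]
  \item if $r=4$, then $\{n;0\}$ occurs at least twice in
    $H_{15}(X^{n,4})$;
  \item if $r\geqslant 5$, then $\{(n-1,1);0\}$ occurs at least twice
    in $H_{2^{r-1}-1}(X^{n,r})$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The cases $r\leqslant 3$ are covered by \cite{GMW}. For
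  $n\leqslant r+1$, the complex is a simplex or a sphere. It remains to
  prove (1) and (2).

  (1) Here $p=6$. Let $A$ be the subspace of vectors of even weight,
  which contains $g_0$ and no other $g_j$. Let
  $\sigma=\{x\in A\mid x_1+x_2+x_3=0\}$. This set contains one point of
  each axis, has cubic dimension $6$, and is disjoint from the other
  coset of $A$. If $y\in A\setminus\sigma$, then $y+g_0\in\sigma$. If
  $y\notin A$, then one of $y+g_1$ and $y+g_4$ lies in $\sigma$. So
  $\sigma$ is maximal. By Lemma \ref{lem:perm} and \eqref{eq:U},
  $U_{15,6}$ contains $\{6;0\}$. We also have
  $U_{15,5}\cong H_{15}(X^{5,4})\cong\{5;0\}$ by \cite[Theorem
  7.5]{GMW}. By \eqref{eq:pieri}, both $L_n(\{5;0\})$ and
  $L_n(\{6;0\})$ contain $\{n;0\}$. Now apply Theorem \ref{thm:rep}.

  (2) Here $p\geqslant 7$. Let $A$ be the kernel of
  \[
    h(x)=(x_1+x_2+x_3,\ x_1+x_4+x_5).
  \]
  We have $h(g_1)=(0,0)$, $h(g_2)=h(g_3)=(0,1)$, and
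  $h(g_4)=h(g_5)=(1,0)$, while $h(g_j)=(1,1)$ for $j=0$ and for
  $j\geqslant 6$. So $A$ has dimension $r$ and contains only $g_1$. Set
  \[
    \chi(x)=x_2+x_4+x_6+x_1(x_6+x_7),\qquad
    \sigma=\{x\in A\mid\chi(x)=0\}.
  \]
  The value of $\chi$ changes when we add any one of $g_1$, $e_2+e_3$,
  $e_4+e_5$, or $e_6+e_7$. In particular, $\sigma$ contains one point
  of each axis. If $y\in A\setminus\sigma$, then $y+g_1\in\sigma$. If
  $y\notin A$, then there is a $j\in\{2,4,6\}$ such that $y+g_j$ and
  $y+g_{j+1}$ both lie in $A$. They differ by $e_j+e_{j+1}$, so one of
  them lies in $\sigma$. Thus $\sigma$ is maximal.

  The functions $x_1,x_2,x_4,x_6,\dots,x_p$ are coordinates on $A$, so
  $\chi$ is not affine on $A$. Since $\sigma$ is half of $A$ but is not
  an affine hyperplane, its affine span is $A$. Hence $\sigma$ has
  cubic dimension $p$ and lies in no other member of the orbit of
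  $A$. Lemma \ref{lem:perm} applies with $i=2^{r-1}-1$.

  The permutation underlying an element of the stabilizer of $A$
  preserves $A$, so it fixes $g_1$ and therefore the index $1$. It also
  preserves $\{j\mid e_j\in A\}=\{6,\dots,p\}$. So the stabilizer has
  at least three orbits on $[p]$, and its invariants in
  $\{(p-1,1);0\}$ have dimension at least two. By Frobenius reciprocity
  and \eqref{eq:U}, $U_{i,p}$ contains $\{(p-1,1);0\}$ at least
  twice. By \eqref{eq:pieri}, each copy contributes $\{(n-1,1);0\}$ to
  $H_i(X^{n,r})$.
\end{proof}

\section{Open problems}
\label{sec:open-problems}\label{sec:open}

The bound of Theorem \ref{thm:finite} is far from the values $s(2)=3$
and $s(3)=4$ recorded in \cite{GMW}. The following part of
\cite[Problem 8.3]{GMW} is not answered here.

\begin{problem}
  Determine $s(r)$ exactly.
\end{problem}

At scales two and three, the summand of Theorem \ref{thm:hook} accounts
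for all of the reduced homology that is not induced from faces. Our
arguments do not show that this persists.

\begin{problem}
  Is the reduced homology of $X^{n,r}$ always the direct sum of
  $L_n(\det_{\ell+1})$ and of representations of the form
  $\II(W)(Q_n)$, with the $W$ independent of $n$?
\end{problem}

Finally, Theorem \ref{thm:hook} locates $\ell(r)$ only within a window
of width $O(\sqrt{r\ln r})$.

\begin{problem}
  Determine $\ell(r)$. Does the existence of a Hadamard matrix of order
  $2r$ imply that $\ell(r)=2r-1$?
\end{problem}

\end{document}
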